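\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}

\title[Allocation between two Brownian motions]{Bayesian sequential allocation between two Brownian motions with unknown drifts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 62L05, 93E20; Secondary 62C10, 35R35}
\keywords{Two-armed bandit; finite horizon; free boundary; integral equation}

\begin{document}

\begin{abstract}
We solve Chernoff's continuous-time two-armed bandit problem, in which the rewards are two Brownian motions with unknown drifts, the drifts have independent normal priors, and the horizon is finite. The value function is shown to be a classical solution of its degenerate Bellman equation, and there is exactly one optimal strategy. This strategy samples the first arm when the difference of the posterior means exceeds a switching boundary, and the second arm otherwise. The boundary is a H\"older continuous function of the two sampling times. We characterise it as the unique continuous solution of a single integral equation, which balances the second moments of two running maxima. We also find its exact behaviour near the horizon.
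\end{abstract}

\maketitle

\section{Introduction}

A basic problem in the sequential design of experiments is how to divide a fixed amount of time between two treatments of unknown quality. In continuous time, arm $i\in\{1,2\}$ has paid the total reward
\[X^i_u=\theta_iu+\sigma_iW^i_u\]
once it has been sampled for $u$ units of time. Here $W^1$ and $W^2$ are standard Brownian motions, the constants $\sigma_i>0$ are known, and the drifts are unknown. They are given normal priors $\theta_i\sim N(m_i,\gamma_i^2)$ with $\gamma_i>0$, and $\theta_1,\theta_2,W^1,W^2$ are independent. An arm can be observed only while it is sampled. The experimenter seeks to maximise the expected reward collected by a fixed time $T$.

This problem goes back to Chernoff \cite{Ch}; see \cite{BF} for background. When one drift is known, it reduces to an optimal stopping problem, analysed by Chernoff and Ray \cite{CR}. When the horizon is replaced by exponential discounting, the index theorem separates the arms and again leads to optimal stopping, see \cite{GJ}, \cite{Ka} and \cite{CL}. Neither reduction applies to two unknown drifts and a finite horizon. Work on that case has largely concerned rules that perform well for long horizons, as in \cite{La} and \cite{Lt}, and the numerical treatment of the Bellman equation. The equation is derived from discrete models in \cite{Ko} and \cite{Ad}, and \cite{Ad} shows that it governs the asymptotic Bayes risk for a wide class of reward distributions. Explicit results are available for a symmetric model in which only the identity of the better arm is unknown, see \cite{KK}. For independent normal priors, we are not aware of any characterisation of the optimal strategy beyond the Bellman equation itself.

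In optimal stopping, a time-dependent problem is usually regarded as solved when its boundary has been identified as the unique solution of an integral equation, compare \cite{Pe}. This has been done for Chernoff's test of the sign of a drift in \cite{ZM} and for Anscombe's clinical trial model in \cite{JC}. In the present article we obtain a solution of this kind for the two-armed bandit, although the experimenter may now switch back and forth without limit.

Let $s$ and $t$ denote the times spent so far on the two arms, and let $z$ be the difference of the posterior means. We show that there is a function $b$, H\"older continuous of order $1/2$, such that the only optimal strategy is to sample arm~1 when $z>b(s,t)$ and arm~2 otherwise (Theorem~\ref{T:strategy}). In particular, this discontinuous feedback rule determines a unique allocation, with no need for randomisation. We then prove that $b$ is the unique continuous solution of an equation that involves only $b$ and the law of Brownian motion (Theorem~\ref{T:equation}). After rescaling, one function on the unit triangle gives the solution for all prior parameters and all horizons (Theorem~\ref{T:normal}).

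The main technical obstacle is that the Bellman equation has two time variables, and the control decides which of them runs. Parabolic regularity theory therefore does not apply directly. Instead, we use the fact that strategies form a lattice. This shows that the optimal total allocation is unique, and smoothness of the value function follows. Next, the advantages of the two arms solve heat equations in different time variables, and they lose mass at the boundary at the same rate. This balance gives a comparison principle, from which we deduce continuity of the boundary. Its integrated form is the equation for $b$.

The method has two limitations. The lattice structure is special to two arms. Also, normality of the priors is what allows the two posterior distributions to be summarised by one spatial variable. Problems with more arms or with general priors are not covered.

Section~\ref{S:form} formulates the problem in terms of the posterior means. Section~\ref{S:value} proves smoothness of the value function, and Section~\ref{S:boundary} treats the boundary and the optimal strategy. The integral equation is established in Section~\ref{S:equation}, and the behaviour near the horizon in Section~\ref{S:short}. Section~\ref{S:normal} restates the solution in terms of the observations.

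\section{Problem formulation and reduction to the posterior means}\label{S:form}

Let $\F^i_u$ be generated by $(X^i_w)_{w\le u}$ and the null sets, and put $\F_{u,v}=\F^1_u\vee\F^2_v$. By the Kalman--Bucy filter,
\begin{equation}\label{filter}
\E[\theta_i\,|\,\F^i_u]=m_i+M^i_u,\quad M^i_u=\int_0^u\alpha_i(w)\ud B^i_w,\quad \alpha_i(u)=\frac{\sigma_i\gamma_i^2}{\sigma_i^2+\gamma_i^2u},
\end{equation}
and $\mathrm dX^i_u=(m_i+M^i_u)\ud u+\sigma_i\ud B^i_u$. The innovations $B^1$ and $B^2$ are independent Brownian motions that generate the filtrations $\F^1$ and $\F^2$. In particular, $\F_{u,v}$ is right-continuous in $(u,v)$.

Following \cite{Wa} and \cite{Ma}, a \emph{strategy} with horizon $n$ is a pair $A=(A^1,A^2)$ of non-negative, non-decreasing processes on $[0,n]$ such that $A^1_r+A^2_r=r$ and
\begin{equation}\label{adapted}
\{A^1_r\le u,\ A^2_r\le v\}\in\F_{u,v}\quad\text{for all }r,u,v.
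\end{equation}
Thus $A^i_r$ is the time given to arm $i$ by calendar time $r$. Both components are $1$-Lipschitz, and time may be shared between the arms. We write $\mathcal A_n$ for the set of strategies.

\begin{lemma}\label{L:lattice}
In the definition of a strategy, \eqref{adapted} may be replaced by
\begin{equation}\label{adapted2}
\{A^1_{u+v}\ge u\}\in\F_{u,v}\quad\text{whenever }u+v\le n.
\end{equation}
Consequently, if $A,\tilde A\in\mathcal A_n$, then $A^1\vee\tilde A^1$ and $A^1\wedge\tilde A^1$ are first components of strategies.
\end{lemma}

\begin{proof}
Under \eqref{adapted}, the supremum of $A^1_r\Ind_{\{A^1_r\le u,A^2_r\le v\}}$ over rational $r$ is $\F_{u,v}$-measurable. It equals $u$ precisely when $A^1_{u+v}\ge u$, which gives \eqref{adapted2}.

Conversely, \eqref{adapted2} and right-continuity show that $\{A^1_r\ge w\}$ and $\{A^1_r>w\}$ belong to $\F_{w,r-w}$ for $0\le w\le r$. The event in \eqref{adapted} equals $\{r-v\le A^1_r\le u\}$ and is empty unless $r\le u+v$, so it lies in $\F_{u,v}$. Finally, maxima and minima preserve \eqref{adapted2} and the monotonicity of both components.
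\end{proof}

The time $A^1_r$ is a stopping time of the filtration $(\F^1_u\vee\F^2_\infty)_{u\ge0}$, in which $B^1$ is a Brownian motion. The analogous statement holds for $A^2_r$. Optional sampling gives $\E[X^i_{A^i_T}]=\E[A^i_T(m_i+M^i_T)]$, so the expected reward of $A\in\mathcal A_T$ is
\[Tm_2+\E\big[A^1_T(m_1-m_2+M^1_T-M^2_T)\big].\]

The particular form of $\alpha_i$ plays no role until Section~\ref{S:normal}. We only use the following property, which is arranged in \eqref{filter} by modifying $\alpha_i$ outside $[0,T]$.

\medskip\noindent\textbf{Assumption.} The functions $\alpha_1,\alpha_2:\R\to(0,\infty)$ are smooth, and constant outside a compact interval.\medskip

Put $a_i=\alpha_i^2$ and
\[\D=\{(s,t)\in\R^2:s+t<T\},\qquad \T=\{(s,t):s,t\ge0,\ s+t\le T\}.\]
For $(s,t)\in\overline\D$, we always write $n=T-s-t$ for the remaining time. Given also $z\in\R$, define
\[Z(u,v)=z+\int_0^u\alpha_1(s+w)\ud B^1_w-\int_0^v\alpha_2(t+w)\ud B^2_w\]
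and
\begin{equation}\label{V}
V(s,t,z)=\sup_{A\in\mathcal A_n}\E\big[A^1_nZ(n,n)\big].
\end{equation}
The value of the bandit problem is then $Tm_2+V(0,0,m_1-m_2)$. In all estimates, $(s,t)$ ranges over an arbitrary bounded subset of $\overline\D$. Constants $c,C>0$ may depend on this set, on $T$ and on the $\alpha_i$, but not on $z$.

For a strategy $A$, let $Z_r=Z(A^1_r,A^2_r)$, and let $\mathcal G_r$ consist of the events whose intersection with $\{A^1_r\le u,A^2_r\le v\}$ lies in $\F_{u,v}$ for all $u,v$. The two-parameter optional sampling theorem (see \cite{Ku}, \cite{Wa}) states that $M(A^1_r,A^2_r)=\E[M(n,n)\,|\,\mathcal G_r]$ for every continuous $(\F_{u,v})$-martingale $M$ on $[0,n]^2$. Apply it to $Z(u,v)$ and to $Z(u,v)^2-\E[Z(u,v)^2]$. It follows that $(Z_r)$ is a continuous $(\mathcal G_r)$-martingale with
\begin{equation}\label{QV}
\mathrm d\langle Z\rangle_r=a_1(s+A^1_r)\ud A^1_r+a_2(t+A^2_r)\ud A^2_r,
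\end{equation}
and that
\begin{equation}\label{running}
\E\big[A^1_nZ(n,n)\big]=\E[A^1_nZ_n]=\E\int_0^nZ_r\ud A^1_r.
\end{equation}

\section{Analysis of the value function}\label{S:value}

In this section we prove that $V$ is a classical solution of the Bellman equation. The operators corresponding to the two arms are
\[L_1=\partial_s+\tfrac12a_1(s)\partial_z^2,\qquad L_2=\partial_t+\tfrac12a_2(t)\partial_z^2.\]

\subsection{Existence of an optimal strategy}
Existence in two-armed problems is proved by randomisation in \cite{MM} and \cite{Da}. We need the following form of that argument. Let $\mathcal K$ be the closed convex hull in $L^2$ of $\{A^1_1:A\in\mathcal A_1\}$. Its elements take values in $[0,1]$, so $\mathcal K$ is weakly compact.

\begin{lemma}\label{L:mix}
Every $\xi\in\mathcal K$ can be written as $\xi=\int_0^1A^{\lambda,1}_1\ud\lambda$ for a jointly measurable family of strategies $A^\lambda\in\mathcal A_1$.
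\end{lemma}

\begin{proof}
To a strategy we attach the random field
\[\Ind_{\{A^1_{u+v}\ge u\}}=\Ind_{\{A^2_{u+v}\le v\}},\qquad u,v\ge 0,\quad u+v\le1.\]
It is $\F_{u,v}$-measurable, non-increasing in $u$ and non-decreasing in $v$. Choose convex combinations $I_k$ of such fields with $\int_0^1I_k(u,1-u)\ud u\to\xi$ in $L^2$. By Mazur's lemma, we may assume that $I_k(u,1-u)$ converges for almost every $(u,\omega)$. The field $I=\limsup_kI_k$ has the same measurability and monotonicity properties, and $\xi=\int_0^1I(u,1-u)\ud u$.

For $\lambda\in(0,1)$, put
\[A^{\lambda,1}_r=\int_0^r\Ind_{\{I(u,r-u)>\lambda\}}\ud u,\qquad A^{\lambda,2}_r=\int_0^r\Ind_{\{I(r-v,v)\le\lambda\}}\ud v.\]
These processes are non-decreasing, and their sum is $r$. For $u>0$, the event $\{A^{\lambda,1}_{u+v}\ge u\}$ is the decreasing limit of $\{I(u-1/k,v+1/k)>\lambda\}$, so it belongs to $\F_{u,v}$. Hence $A^\lambda\in\mathcal A_1$ by Lemma~\ref{L:lattice}. Fubini's theorem gives the representation.
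\end{proof}

Rescaling time to the interval $[0,1]$ turns \eqref{V} into
\begin{equation}\label{support}
V(s,t,z)=\max_{\xi\in\mathcal K}\E[\xi\,Y(s,t,z)],\qquad Y(s,t,z)=nz+n^{3/2}G(s,t),
\end{equation}
where
\[G(s,t)=\int_0^1\alpha_1(s+nu)\ud B^1_u-\int_0^1\alpha_2(t+nv)\ud B^2_v.\]
The set $\mathcal K$ does not depend on the starting point, and $G$ is continuously differentiable as a map into $L^2$.

\begin{proposition}\label{P:exist}
The supremum in \eqref{V} is attained. The function $V$ is continuous, convex in $z$, and Lipschitz in $(s,t)$ with constant $C(1+|z|)$. Moreover,
\begin{equation}\label{Vbounds}
nz^+\le V(s,t,z)\le nz^++Cn^{3/2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{L:mix} to a maximiser in \eqref{support}. Almost every $A^\lambda$ is then optimal. The other claims follow from \eqref{support}, with the lower bound given by $\xi\equiv0$ and $\xi\equiv1$.
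\end{proof}

\subsection{Approximation in discrete time}
For $h>0$, define the commuting operators
\[P_1^hf(s,t,z)=\E f(s+h,t,Z(h,0)),\qquad P_2^hf(s,t,z)=\E f(s,t+h,Z(0,h)).\]
Let $V^h=0$ for $s+t\ge T$. On $\D\times\R$, put
\begin{equation}\label{scheme}
V^h=\max\{hz+P^h_1V^h,\ P^h_2V^h\},\qquad \Delta^h=\frac{hz+P_1^hV^h-P_2^hV^h}{h}.
\end{equation}
The recursion in the next proof is due to Berry \cite{Be}. For the resulting monotonicity in exponential families, see \cite[Proposition~1]{Yu}. We write $x^-=\max(-x,0)$.

\begin{lemma}\label{L:discrete}
For $h\le1$ we have $|V^h-V|\le Ch(1+|z|)$, and $\Delta^h$ is non-decreasing in $z$.
\end{lemma}

\begin{proof}
Let $k=\lceil n/h\rceil$. By backward induction, $V^h$ is the maximum of $\E[\hat A^1_{kh}Z(kh,kh)]$ over strategies $\hat A\in\mathcal A_{kh}$ that use a single arm in each block of length $h$. Any such strategy restricts to an element of $\mathcal A_n$.

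Conversely, given $A\in\mathcal A_n$, let $\hat A$ choose arm~1 at the grid point $(u,v)$ exactly when $A^1_{u+v}\ge u$. This is admissible by \eqref{adapted2}. Induction gives $|A^1_{jh}-\hat A^1_{jh}|\le h$ for $j<k$, so $|A^1_n-\hat A^1_{kh}|\le2h$. Since $\E[A^1_nZ(n,n)]=\E[A^1_nZ(kh,kh)]$, the first claim follows.

From \eqref{scheme},
\begin{equation}\label{parts}
h(\Delta^h)^+=V^h-P^h_2V^h,\qquad h(\Delta^h)^-=V^h-hz-P^h_1V^h.
\end{equation}
Since $P_1^h$ and $P_2^h$ commute and $P_2^hz=z$, we obtain
\[\Delta^h=P_1^h(\Delta^h)^+-P_2^h(\Delta^h)^-\quad\text{for }n>h.\]
As $\Delta^h=z$ for $0<n\le h$, monotonicity follows by induction.
\end{proof}

\subsection{Smoothness and the Bellman equation}

\begin{proposition}\label{P:C1}
For $(s,t,z)\in\D\times\R$, all optimal strategies have the same total allocation $A^1_n$ almost surely, and the maximiser $\xi$ in \eqref{support} is unique. Furthermore, $V\in C^1(\D\times\R)$, with $\nabla V=\E[\xi\nabla Y]$ and
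\begin{equation}\label{timeder}
|\partial_sV+z^+|+|\partial_tV+z^+|\le C\sqrt n.
\end{equation}
\end{proposition}

\begin{proof}
Fix $\delta\in(0,n)$. Iterating $V^h\ge hz+P^h_1V^h$ with $h=\delta/k$ and letting $k\to\infty$ gives $V\ge\delta z+P_1^\delta V$. By the Lipschitz bound in Proposition~\ref{P:exist},
\[\E V(s,t,Z(\delta,0))-V(s,t,z)\le C(1+|z|)\delta.\]
If the convex function $V(s,t,\cdot)$ had a corner at $z$, the left-hand side would be at least a positive multiple of $\sqrt\delta$. Hence $\partial_zV$ exists everywhere.

For an optimal strategy $A$, the number $\E[A^1_n]$ is a subgradient of $V(s,t,\cdot)$ at $z$, so it equals $\partial_zV$. Let $A$ and $\tilde A$ both be optimal. Their maximum and minimum are strategies whose rewards add up to $2V$, so these are optimal as well. Therefore
\[\E[A^1_n\vee\tilde A^1_n]=\E[A^1_n\wedge\tilde A^1_n],\]
and $A^1_n=\tilde A^1_n$ almost surely. By Lemma~\ref{L:mix}, the maximiser in $\mathcal K$ is unique.

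Write $\zeta=(s,t,z)$, and let $\xi(\zeta)$ be the maximiser. Uniqueness and weak compactness show that $\zeta\mapsto\xi(\zeta)$ is weakly continuous. The inequalities
\[\E[\xi(\zeta)(Y(\zeta')-Y(\zeta))]\le V(\zeta')-V(\zeta)\le\E[\xi(\zeta')(Y(\zeta')-Y(\zeta))]\]
now show, as in Danskin's theorem \cite{Dn}, that $V$ is $C^1$ with the stated gradient.

Both time derivatives of $Y$ equal $-z+O(\sqrt n)$ in $L^2$. Also, \eqref{support} and \eqref{Vbounds} give $z^+-C\sqrt n\le z\E[\xi]\le z^+$. This proves \eqref{timeder}.
\end{proof}

\begin{theorem}\label{T:classical}
The derivative $\partial_z^2V$ exists and is continuous on $\D\times\R$, and
\begin{equation}\label{HJB}
\max\{z+L_1V,\ L_2V\}=0
\end{equation}
at every point. Moreover, $0\le\partial_z^2V\le C\sqrt n$.
\end{theorem}

\begin{proof}
The scheme \eqref{scheme} is monotone and consistent with \eqref{HJB}. Its solutions grow at most linearly and converge locally uniformly to $V$. The stability argument of \cite{BS} therefore shows that $V$ is a viscosity solution. Explicitly, for smooth $\phi$, the quantity $\max\{z+L_1\phi,L_2\phi\}$ is non-negative at local maxima of $V-\phi$ and non-positive at local minima. (Localisation is possible because Gaussian increments exceeding a fixed size contribute $o(h)$ to $P_i^hV^h$.)

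By Proposition~\ref{P:C1}, the function
\begin{equation}\label{Gamma}
\Gamma=2\min\Big\{\frac{-z-\partial_sV}{a_1(s)},\ \frac{-\partial_tV}{a_2(t)}\Big\}
\end{equation}
is continuous. Fix $(s_0,t_0)\in\D$. Suppose that $\psi$ is smooth and that $V(s_0,t_0,\cdot)-\psi$ has a strict local maximum at $z_0$. As $\epsilon\searrow0$, the functions
\[V(s,t,z)-\psi(z)-\big((s-s_0)^2+(t-t_0)^2\big)/\epsilon\]
have local maxima at points converging to $(s_0,t_0,z_0)$. At those points, the time derivatives of the test function coincide with those of $V$. The viscosity inequality there reads $\psi''\ge\Gamma$, and so $\psi''(z_0)\ge\Gamma(s_0,t_0,z_0)$. In the same way, $\psi''\le\Gamma$ at strict local minima.

It follows that the difference between $V(s_0,t_0,\cdot)$ and a second primitive of $\Gamma(s_0,t_0,\cdot)$ is both convex and concave. Thus $\partial_z^2V=\Gamma$, which is equivalent to \eqref{HJB}. The bounds follow from convexity and \eqref{timeder}, since $\min(z^+,z^-)=0$.
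\end{proof}

\section{The switching boundary and the optimal strategy}\label{S:boundary}

\subsection{The advantages of the two arms}
Define
\[F_1=-L_2V,\qquad F_2=-z-L_1V.\]
The function $F_i$ is the rate at which value is lost by not using arm $i$. By Theorem~\ref{T:classical}, both functions are continuous and non-negative, and $F_1F_2=0$. By \eqref{parts} and Lemma~\ref{L:discrete}, they are the distributional limits of $(\Delta^h)^+$ and $(\Delta^h)^-$. Hence $F_1$ is non-decreasing and $F_2$ is non-increasing in $z$.

Combining \eqref{timeder} with Theorem~\ref{T:classical} gives
\begin{equation}\label{terminal}
|F_1-z^+|+|F_2-z^-|\le C\sqrt n,
\end{equation}
so $F_1$ and $F_2$ extend continuously to $\overline\D\times\R$. Put
\[b_+(s,t)=\inf\{z:F_1(s,t,z)>0\},\qquad b_-(s,t)=\sup\{z:F_2(s,t,z)>0\}.\]
Then
\begin{equation}\label{bbounds}
-C\sqrt n\le b_-\le b_+\le C\sqrt n.
\end{equation}

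\begin{proposition}\label{P:flux}
In the sense of distributions on $\D\times\R$,
\begin{equation}\label{flux}
L_1F_1=L_2F_2.
\end{equation}
Moreover,
\begin{align}
F_1(s,t,z)&=\E\big[Z(n,0)^+;\ Z(u,0)>b_+(s+u,t)\text{ for all }u\in[0,n]\big],\label{rep1}\\
F_2(s,t,z)&=\E\big[Z(0,n)^-;\ Z(0,v)<b_-(s,t+v)\text{ for all }v\in[0,n]\big],\label{rep2}
\end{align}
and
\begin{equation}\label{decay}
|F_1-z^+|+|F_2-z^-|\le C/(1+z^2).
\end{equation}
\end{proposition}

\begin{proof}
The operators $L_1$ and $L_2$ commute and $L_2z=0$, so both sides of \eqref{flux} equal $-L_1L_2V$.

On the open set $\{F_1>0\}$ we have $F_2=0$, and hence $L_1F_1=0$. Since $F_1$ is continuous, this equation holds on the section at each fixed $t$. After a change of time it is the backward heat equation. Thus $F_1$ is smooth in $(s,z)$ on each section.

Let $\tau$ be the first $u\in[0,n]$ with $F_1(s+u,t,Z(u,0))=0$, and let $\tau=\infty$ if there is none. It\^o's formula and \eqref{terminal} give
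\[F_1(s,t,z)=\E[Z(n,0);\tau=\infty]=z-\E[Z(\tau,0);\tau\le n].\]
The first equality is \eqref{rep1}. For large $z$, path continuity and \eqref{bbounds} imply that $|Z(\tau,0)|\le C$ on $\{\tau\le n\}$. Doob's inequality then gives $\P(\tau\le n)\le C/z^2$, so $|F_1-z|\le C/z^2$, while $F_2=0$. The arguments for \eqref{rep2} and for large negative $z$ are symmetric. For bounded $z$, the estimate \eqref{decay} follows from \eqref{terminal}.
\end{proof}

\subsection{Continuity of the boundary}
Equation \eqref{flux} becomes translation invariant if the time on each arm is measured by accumulated variance. Let
\[p=(x,y)=\Big(\int_0^sa_1(w)\ud w,\ \int_0^ta_2(w)\ud w\Big).\]
This is a smooth bi-Lipschitz change of variables, and we denote the image of $\D$ by $\mathbb O$. As functions of $(p,z)$, define
\[U_1=F_1/a_2(t),\qquad U_2=F_2/a_1(s),\qquad U=U_1-U_2.\]
Then $U_1=U^+$ and $U_2=U^-$. With $H_1=\partial_x+\frac12\partial_z^2$ and $H_2=\partial_y+\frac12\partial_z^2$, equation \eqref{flux} reads
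\[H_1U_1=H_2U_2=:\nu.\]
We use the following variant of Kato's inequality \cite{Kt}.

\begin{lemma}\label{L:Kato}
Let $H$ be $H_1$ or $H_2$. Suppose that $f$ and $g$ are continuous on an open subset of $\R^3$, and that $Hf$ and $Hg$ are non-negative measures. Then $H(f\vee g)$ is a non-negative measure, and $H(f\vee g)\ge\Ind_{\{f\ge g\}}Hf$.
\end{lemma}

\begin{proof}
For smooth $f$ and $g$, convexity gives $H\big(\epsilon\log(e^{f/\epsilon}+e^{g/\epsilon})\big)\ge0$. Mollifying and passing to the limit proves the first claim. In particular, $H((f+\epsilon)\vee g)$ is non-negative. It agrees with $Hf$ on the open set $\{f+\epsilon>g\}$, so it dominates $\Ind_{\{f\ge g\}}Hf$. Now let $\epsilon\searrow0$.
\end{proof}

By the lemma, $H_1(U_1-\epsilon)^+\ge0$ on $\{U_1>0\}$. The same holds trivially on $\{U_1<\epsilon\}$. Letting $\epsilon\searrow0$ shows that $\nu$ is a non-negative measure.

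\begin{proposition}\label{P:compare}
For each bounded subset of $\overline{\mathbb O}$ there are constants $C_0,\delta_0>0$ with the following property. If $p_0$ and $p_0+e$ belong to the set and $0<\delta:=|e|\le\delta_0$, then
\[U(p_0,z)\le U(p_0+e,z+C_0\sqrt\delta)\quad\text{for }|z|\le\delta^{-1/2}.\]
\end{proposition}

\begin{proof}
Put $R=\delta^{-1/2}$ and $\eta=C_0\sqrt\delta$. A tilde denotes translation by $(e,\eta)$, so that $\tilde U(p,z)=U(p+e,z+\eta)$. Let $Q$ be the closed upper right quadrant with corner $p_0$, and consider the compact set
\[Q_0=\{p\in Q:\ p\in\overline{\mathbb O},\ p+e\in\overline{\mathbb O}\}.\]
Let $\Sigma$ consist of those $(p,z)\in Q_0\times[-R,R]$ for which $|z|=R$ or one of $p$ and $p+e$ lies on $\partial\mathbb O$.

We first choose $C_0$ so that $U<\tilde U$ on $\Sigma$. Write $\ell(p,z)=z^+/a_2(t)-z^-/a_1(s)$. If $p$ or $p+e$ lies on $\partial\mathbb O$, then both points have remaining time at most $C\delta$, and \eqref{terminal} applies. If $|z|=R$ and $\eta\le R/2$, then \eqref{decay} applies. In either case,
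\[|U-\ell|+|\tilde U-\tilde\ell|\le C\sqrt\delta,\qquad \tilde\ell-\ell\ge c\eta-C\delta|z|\ge(cC_0-C)\sqrt\delta,\]
with constants independent of $C_0$. It suffices to take $C_0$ large and then $\delta_0$ small.

On $Q_0\times[-R,R]$, define
\[w_1=U_1\vee\tilde U_1-\tilde U_1,\qquad w_2=U_2\vee\tilde U_2-U_2.\]
These functions are non-negative, and $w_1+w_2=(U-\tilde U)^+$. On the set $E=\{U>\tilde U\}$ we have $U_1\ge\tilde U_1$ and $\tilde U_2\ge U_2$. On its complement, both inequalities are reversed. Lemma~\ref{L:Kato} therefore gives, in the interior of the domain,
\[H_1(U_1\vee\tilde U_1)\ge\Ind_E\nu+\Ind_{E^c}\tilde\nu,\qquad H_2(U_2\vee\tilde U_2)\ge\Ind_E\tilde\nu+\Ind_{E^c}\nu.\]
Adding these and subtracting $H_1\tilde U_1+H_2U_2=\tilde\nu+\nu$, we find that
\[H_1w_1+H_2w_2\ge0.\]

The functions $w_i$ vanish near $\Sigma$. Extended by zero, they are continuous with compact support in $Q\times\R$, and the last inequality holds throughout the interior of $Q\times\R$. Thus $\bar w_i=\int_\R w_i\ud z$ satisfy $\partial_x\bar w_1+\partial_y\bar w_2\ge0$. Testing against smooth approximations of the indicator of the quadrant with corner $(x',y')\in\operatorname{int}Q$ yields
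\[\int_{y'}^\infty\bar w_1(x',y)\ud y+\int_{x'}^\infty\bar w_2(x,y')\ud x\le0.\]
Hence $w_1=w_2=0$, and by continuity this also holds at $p=p_0$.
\end{proof}

\begin{theorem}\label{T:boundary}
The functions $b_+$ and $b_-$ coincide. Their common value $b$ is H\"older continuous of order $1/2$ on bounded subsets of $\overline\D$, and $b=0$ on $\{s+t=T\}$. Moreover,
\[\{F_1>0\}=\{z>b(s,t)\},\qquad\{F_2>0\}=\{z<b(s,t)\}.\]
\end{theorem}

\begin{proof}
By \eqref{bbounds} and Proposition~\ref{P:compare}, $b_\pm(p_0+e)\le b_\pm(p_0)+C_0|e|^{1/2}$ for small $e$. Exchanging the two points shows that both functions are H\"older continuous.

Suppose that $b_-(s_0,t_0)<z_0:=b_+(s_0,t_0)$ for some $(s_0,t_0)\in\D$. By continuity of $b_-$, the function $F_2$ vanishes in a neighbourhood of $(s_0,t_0,z_0)$. By \eqref{flux}, $L_1F_1=0$ there, so $F_1(s_0,t_0,\cdot)$ is real analytic near $z_0$. This is impossible, because it is zero to the left of $z_0$ and positive to the right. The remaining claims follow from \eqref{bbounds} and the monotonicity and continuity of $F_1$ and $F_2$.
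\end{proof}

\subsection{The optimal strategy}
Given a starting point and a strategy $A$, write $b_r=b(s+A^1_r,t+A^2_r)$.

\begin{lemma}\label{L:null}
For every strategy, the set $J=\{r\in[0,n]:Z_r=b_r\}$ has Lebesgue measure zero almost surely.
\end{lemma}

\begin{proof}
Theorem~\ref{T:boundary} gives $|b_{r+h}-b_r|\le C\sqrt h$. Let $a_*>0$ and $a^*$ be lower and upper bounds for $a_1$ and $a_2$. By \eqref{QV} and the Dambis--Dubins--Schwarz theorem, $Z_{r+h}-Z_r$ is the value of a Brownian motion independent of $\mathcal G_r$ at a random time in $[a_*h,a^*h]$. This Brownian motion exceeds $C\sqrt h$ throughout that interval with a probability $c>0$ that does not depend on $h$. Consequently,
\[\E\int_0^{n-h}\Ind_J(r)\Ind_J(r+h)\ud r\le(1-c)\,\E|J|.\]
As $h\searrow0$, the left-hand side tends to $\E|J|$, by continuity of translations in $L^1$ and bounded convergence. Hence $\E|J|=0$.
\end{proof}

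\begin{theorem}\label{T:strategy}
For each starting point in $\D\times\R$, there is exactly one optimal strategy, up to indistinguishability. It is the unique strategy that satisfies
\begin{equation}\label{feedback}
A^1_r=\int_0^r\Ind_{\{Z_w>b_w\}}\ud w,\qquad0\le r\le n.
\end{equation}
The value function is given by
\begin{multline}\label{valueformula}
V(s,t,z)=\int_0^n\E\big[Z(n-v,v);\\ Z(u,v)>b(s+u,t+v)\text{ for all }u\in[0,n-v]\big]\ud v.
\end{multline}
\end{theorem}

\begin{proof}
By Theorem~\ref{T:classical}, It\^o's formula applies to $V(s+A^1_r,t+A^2_r,Z_r)$ for $r<n$. We have $|\partial_zV|\le n$, and \eqref{Vbounds} allows us to let $r\nearrow n$. Using \eqref{QV} and \eqref{running}, we obtain
\begin{equation}\label{loss}
V(s,t,z)-\E[A^1_nZ(n,n)]=\E\int_0^n\big(F_2\ud A^1_r+F_1\ud A^2_r\big),
\end{equation}
where the $F_i$ are evaluated at $(s+A^1_r,t+A^2_r,Z_r)$. Taking $A^1\equiv0$ and inserting \eqref{rep1} gives \eqref{valueformula}. By \eqref{loss}, Theorem~\ref{T:boundary} and Lemma~\ref{L:null}, a strategy is optimal if and only if it satisfies \eqref{feedback}. Such a strategy exists by Proposition~\ref{P:exist}.

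Let $A$ and $\tilde A$ be optimal. Replacing them by their minimum and maximum, we may assume that $A^1\le\tilde A^1$. Fix $r<n$ and consider the event
\[E_r=\{A^1_r<\tilde A^1_r,\ \tilde Z_r>\tilde b_r\},\]
where $\tilde Z_r$ and $\tilde b_r$ are computed along $\tilde A$. Both $A^1_r$ and $\rho:=\tilde A^1_r$ are stopping times of $(\F^1_u\vee\F^2_\infty)_{u\ge0}$, and $E_r$ is determined at time $\rho$ in this filtration. Suppose that $\P(E_r)>0$. By the strong Markov property, the full support of Wiener measure and the continuity of $b$, there is a subset of $E_r$ of positive probability on which
\[Z(u,r-\rho)>b(s+u,t+r-\rho)\quad\text{for all }u\in[\rho,\rho+n-r].\]
On this subset, \eqref{feedback} forces $\tilde A$ to use only arm~1 after time $r$. Then
\[\tilde A^1_n=\rho+n-r>A^1_r+n-r\ge A^1_n,\]
which contradicts Proposition~\ref{P:C1}.

Thus $\P(E_r)=0$ for every $r<n$. By Fubini's theorem and \eqref{feedback}, almost surely the derivative of $\tilde A^1$ vanishes for almost every $r$ with $\tilde A^1_r>A^1_r$. The Lipschitz function $\tilde A^1-A^1$ starts at zero and cannot increase while it is positive, so it vanishes identically.
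\end{proof}

\begin{remark}
The rule can be implemented in batches. Divide $[0,n]$ into $k$ equal blocks, and use arm~1 on a block exactly when $Z_r>b_r$ at its start. The relevant integrand in \eqref{loss} then vanishes at the start of every block. By \eqref{decay}, $F_1$ and $F_2$ are uniformly continuous for bounded $(s,t)$, so the loss tends to zero as $k\to\infty$.
\end{remark}

\section{An integral equation for the boundary}\label{S:equation}

We now characterise $b$ without reference to the value function. Recall that $M^i_u=\int_0^u\alpha_i\ud B^i$. Let $\mathcal C$ be the set of continuous functions on $\T$ that vanish on $\{s+t=T\}$. For $f\in\mathcal C$ and $(s,t)\in\T$, define
\begin{align*}
S_1^f(s,t)&=\max_{s\le u\le T-t}\big\{M^1_{T-t}-M^1_u+f(u,t)\big\},\\
S_2^f(s,t)&=\max_{t\le v\le T-s}\big\{M^2_{T-s}-M^2_v-f(s,v)\big\}.
\end{align*}
Both maxima are non-negative. The functions $K_i^f=\frac12\E[(S_i^f)^2]$ are continuous on $\T$ and vanish on $\{s+t=T\}$.

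\begin{theorem}\label{T:equation}
The switching boundary $b$ is the unique function $f\in\mathcal C$ such that
\begin{equation}\label{inteq}
\int_t^{T-s}\E\big[S_1^f(s,v)^2\big]\ud v=\int_s^{T-t}\E\big[S_2^f(u,t)^2\big]\ud u
\end{equation}
for all $(s,t)\in\T$.
\end{theorem}

\begin{proof}
We first show that $b$ is a solution. Put
\[k_1=\E[Z(n,0)^+]-F_1,\qquad k_2=\E[Z(0,n)^-]-F_2.\]
By \eqref{rep1},
\begin{multline*}
k_1(s,t,z)=\E\big[(z+M^1_{T-t}-M^1_s)^+;\\ z+M^1_u-M^1_s\le b(u,t)\text{ for some }u\in[s,T-t]\big].
\end{multline*}
Integrate over $z$ and, for each sample path, substitute $y=z+M^1_{T-t}-M^1_s$. The event in the expectation becomes $\{y\le S_1^b(s,t)\}$, so
\[\int_\R k_1\ud z=\E\int_0^{S_1^b}y\ud y=K_1^b.\]
In the same way, $\int_\R k_2\ud z=K_2^b$.

The expectation in the definition of $k_i$ is annihilated by $L_i$. Hence \eqref{flux} gives $L_1k_1=L_2k_2$. By \eqref{decay}, $|k_i|\le C/(1+z^2)$. We may therefore test this identity against $\phi(s,t)\chi(z/R)$, where $\chi$ is a smooth cut-off function, and let $R\to\infty$. The result is
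\[\partial_sK_1^b=\partial_tK_2^b\]
in the sense of distributions in the interior of $\T$. Now apply the divergence theorem on the triangle $\{(u,v)\in\T:u\ge s,\ v\ge t\}$. This is justified by mollification on smaller triangles and the continuity of $K_i^b$. The hypotenuse contributes nothing, and we obtain \eqref{inteq}.

For uniqueness we compare hitting times, in the spirit of Loynes's argument for Root barriers \cite{Lo}. For $f\in\mathcal C$, $t\in[0,T]$ and $y>0$, let
\[\tau^f(t,y)=\sup\{u\in[0,T-t]:M^1_{T-t}-M^1_u+f(u,t)\ge y\},\]
with $\sup\emptyset=-\infty$. Define a finite measure on $\T$ by
\[\mu_1^f(E)=\int_0^T\!\!\int_0^\infty y\,\P\big((\tau^f(t,y),t)\in E\big)\ud y\ud t.\]
Define $\mu_2^f$ in the same way, with the two coordinates exchanged and with $M^2$ and $-f$ in place of $M^1$ and $f$.

\smallskip\noindent\underline{Claim 1}: If $f$ solves \eqref{inteq}, then $\mu_1^f=\mu_2^f$.

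We have $\tau^f(v,y)\ge s$ if and only if $S_1^f(s,v)\ge y$. Therefore
\[\mu_1^f(\{u\ge s,\ v\ge t\})=\int_t^{T-s}K_1^f(s,v)\ud v,\]
and the analogous formula holds for $\mu_2^f$. By \eqref{inteq}, the two measures agree on these sets. Together with the empty set, they form a generating $\pi$-system that contains $\T$.

\smallskip\noindent\underline{Claim 2}: If $f,g\in\mathcal C$ and $E=\{f<g\}$ is non-empty, then
\[\mu_1^f(E)<\mu_1^g(E)\quad\text{and}\quad\mu_2^g(E)<\mu_2^f(E).\]

Fix $t$, $y$ and a sample path. If $\tau^g>\tau^f$, then at $u=\tau^g$ we have
\[M^1_{T-t}-M^1_u+f(u,t)<y\le M^1_{T-t}-M^1_u+g(u,t),\]
so $(\tau^g,t)\in E$. If $(\tau^f,t)\in E$, then $\tau^g\ge\tau^f$, and hence again $(\tau^g,t)\in E$. This proves that $\mu_1^f(E)\le\mu_1^g(E)$.

To see that the inequality is strict, note that there is an interval of values of $t$ for which $\max_u(g-f)(u,t)>0$. For each such $t$, the process $u\mapsto M^1_{T-t}-M^1_u$ lies in any prescribed uniform neighbourhood of $-f(\cdot,t)$ with positive probability, because $f(T-t,t)=0$. Thus $S_1^f(0,t)<S_1^g(0,t)$ with positive probability. For $y$ strictly between these two numbers, $\tau^f=-\infty$ while $(\tau^g,t)\in E$. This proves the first inequality. The second follows by symmetry, since $E=\{-g<-f\}$.

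\smallskip
Now let $f$ and $g$ be solutions in $\mathcal C$, and suppose that $E=\{f<g\}$ is non-empty. The two claims give
\[\mu_1^f(E)<\mu_1^g(E)=\mu_2^g(E)<\mu_2^f(E)=\mu_1^f(E),\]
a contradiction. Hence $f\ge g$, and by symmetry $f=g$.
\end{proof}

\section{Short-term asymptotics of the boundary}\label{S:short}

Near the horizon, the volatilities of the posterior means are almost constant. We first solve the problem with constant volatilities and then pass to the limit.

\subsection{Constant volatilities}
For $\lambda_1,\lambda_2>0$, let $\kappa=\kappa(\lambda_1,\lambda_2)$ be the solution of
\begin{equation}\label{kappa}
\int_0^\infty y\,e^{\kappa y-\lambda_1^2y^2/2}\ud y=\int_0^\infty y\,e^{-\kappa y-\lambda_2^2y^2/2}\ud y.
\end{equation}
As $\kappa$ runs through $\R$, the left-hand side increases from $0$ to $\infty$ and the right-hand side decreases from $\infty$ to $0$. The solution therefore exists and is unique. It has the sign of $\lambda_1-\lambda_2$.

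\begin{proposition}\label{P:constant}
If $\alpha_i\equiv\lambda_i$ for $i=1,2$, then
\[b(s,t)=-\kappa(\lambda_1,\lambda_2)\sqrt{T-s-t}.\]
\end{proposition}

\begin{proof}
By \eqref{support}, $V/n^{3/2}$ is a function of $z/\sqrt n$ alone. Hence $b=-k\sqrt n$ for some $k\in\R$. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function, and put $\Psi(x)=\varphi(x)+x\Phi(x)$. For $z\ge b$,
\[F_1=\lambda_1\sqrt n\left\{\Psi\Big(\frac z{\lambda_1\sqrt n}\Big)-\frac{\Psi(-k/\lambda_1)}{\Psi(k/\lambda_1)}\,\Psi\Big(\frac{-z}{\lambda_1\sqrt n}\Big)\right\}.\]
Indeed, the right-hand side is annihilated by $L_1$, grows linearly, vanishes at $z=b$, and has terminal value $z$ for $z\ge0$. By optional sampling, it equals \eqref{rep1}.

Since $\Phi(x)\Psi(-x)+\Phi(-x)\Psi(x)=\varphi(x)$, the right derivative of $F_1$ at $b$ is $\varphi(k/\lambda_1)/\Psi(k/\lambda_1)$. Similarly, the left derivative of $F_2$ at $b$ is $-\varphi(k/\lambda_2)/\Psi(-k/\lambda_2)$. Each side of \eqref{flux} is a measure on the graph of $b$, whose density with respect to $\mathrm ds\ud t$ is $\lambda_i^2/2$ times the jump of $\partial_zF_i$. Thus
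\[\frac{\Psi(k/\lambda_1)}{\lambda_1^2\varphi(k/\lambda_1)}=\frac{\Psi(-k/\lambda_2)}{\lambda_2^2\varphi(k/\lambda_2)}.\]
As $\Psi(x)/\varphi(x)=\int_0^\infty ye^{xy-y^2/2}\ud y$, this says that $k$ solves \eqref{kappa}.
\end{proof}

\begin{remark}
Formally setting $\lambda_2=0$ in \eqref{kappa} gives $\kappa\approx0.639\,\lambda_1$, the constant familiar from the one-armed problem \cite{CR}. For nearly equal volatilities, $\kappa\sim\sqrt{2/\pi}\,(\lambda_1-\lambda_2)$.
\end{remark}

\subsection{Behaviour near the horizon}

\begin{theorem}\label{T:short}
Let $s_0+t_0=T$. Then
\[\frac{b(s,t)}{\sqrt{T-s-t}}\to-\kappa\big(\alpha_1(s_0),\alpha_2(t_0)\big)\quad\text{as }\D\ni(s,t)\to(s_0,t_0).\]
\end{theorem}

\begin{proof}
Fix $x\in\R$ and take $z=x\sqrt n$. The maximiser $\xi$ in \eqref{support} maximises $\E[\xi(x+G(s,t))]$ over $\mathcal K$. As $(s,t)\to(s_0,t_0)$,
\[G(s,t)\to\alpha_1(s_0)B^1_1-\alpha_2(t_0)B^2_1\quad\text{in }L^2.\]
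The limit corresponds to the problem with constant volatilities $\alpha_1(s_0)$ and $\alpha_2(t_0)$. That problem has a unique maximiser by Proposition~\ref{P:C1}, so $\xi$ converges weakly to it.

By the same proposition, both $n^{-1/2}\partial_sV$ and $n^{-1/2}\partial_tV$ equal
\[-\E\big[\xi\big(x+\tfrac32G(s,t)\big)\big]+O(n).\]
They therefore converge to their counterparts for constant volatilities. Since $\partial_z^2V$ is given by \eqref{Gamma}, so does $n^{-1/2}(F_1-F_2)$. By Proposition~\ref{P:constant}, its limit is positive for $x>-\kappa$ and negative for $x<-\kappa$. The claim now follows from Theorem~\ref{T:boundary}.
\end{proof}

\section{The solution in terms of the observations}\label{S:normal}

We return to the volatilities in \eqref{filter}. Let $n_i=\sigma_i^2/\gamma_i^2$ be the prior sample sizes, and put $N=n_1+n_2+T$. The posterior mean of $\theta_i$ after sampling time $u$ is $(n_im_i+X^i_u)/(n_i+u)$, and $\alpha_i(u)=\sigma_i/(n_i+u)$. Below, $W$ denotes a standard Brownian motion.

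\begin{theorem}\label{T:normal}
There is a unique continuous function $\beta$ on $\{(s,t):s,t>0,\ s+t\le1\}$ that vanishes on $\{s+t=1\}$ and satisfies
\begin{multline}\label{universal}
\int_t^{1-s}\E\Big[\Big(\max_{s\le u\le1-v}\big\{\sigma_1W_{\frac1u-\frac1{1-v}}+\beta(u,v)\big\}\Big)^2\Big]\ud v\\
=\int_s^{1-t}\E\Big[\Big(\max_{t\le v\le1-u}\big\{\sigma_2W_{\frac1v-\frac1{1-u}}-\beta(u,v)\big\}\Big)^2\Big]\ud u
\end{multline}
at every point. For all independent normal priors and every horizon $T$, the unique optimal strategy is as follows. After sampling times $u$ and $v$ on the two arms, use arm~1 if
\[\frac{n_1m_1+X^1_u}{n_1+u}-\frac{n_2m_2+X^2_v}{n_2+v}>\frac1{\sqrt N}\,\beta\Big(\frac{n_1+u}N,\frac{n_2+v}N\Big),\]
and use arm~2 otherwise.
\end{theorem}

\begin{proof}
For fixed $w$, the process $(M^i_w-M^i_u)_{0\le u\le w}$ has the same law as $\sigma_iW$ evaluated at the times $1/(n_i+u)-1/(n_i+w)$. By Brownian scaling, the substitution
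\[f(u,v)=N^{-1/2}\beta\big((n_1+u)/N,(n_2+v)/N\big)\]
turns \eqref{inteq} into \eqref{universal} on the triangle with corner $(n_1/N,n_2/N)$. Every triangle with its corner in the interior of the unit triangle arises in this way. By Theorem~\ref{T:equation}, equation \eqref{universal} has a unique admissible solution on each of them. These solutions agree where the triangles overlap, so they define $\beta$. The description of the strategy is Theorem~\ref{T:strategy}.
\end{proof}

Uniqueness shows that $\beta(s,t)=-\beta(t,s)$ when $\sigma_1=\sigma_2$. Finally, for $0<s_0<1$, Theorem~\ref{T:short} gives
\[\frac{\beta(s,t)}{\sqrt{1-s-t}}\to-\kappa\Big(\frac{\sigma_1}{s_0},\frac{\sigma_2}{1-s_0}\Big)\quad\text{as }(s,t)\to(s_0,1-s_0).\]

\end{document}
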